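\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{mathptmx}

\newcommand{\opt}{{\text{\sc opt}}}
\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Online Min-Sum Set Cover and Submodular Ranking\\ with Reordering Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em online min-sum set cover} problem generalizes list update to requests
that can be served by any one of several items. An algorithm maintains a list of
$n$ items. Each request is a set of at most $r$ items and costs the position of
the first of them, and each swap of adjacent items costs one. Against an optimum
that may also reorder its list, the best known competitive ratio was
$O(\min\{r^2,n\})$, and only a constant lower bound was known for randomized
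algorithms. We give a randomized polynomial-time algorithm with competitive ratio
$O(\min\{r,\log n\}^2)$. It also handles requests that need several items, and
more generally submodular requests with polynomially bounded integer values. We
prove unconditional lower bounds of $\Omega(r^2)$ and
$\Omega((\log n/\log\log n)^2)$ for randomized algorithms, and a lower bound of
$\Omega(\log^2 n)$ for polynomial-time algorithms unless $\mathrm{NP}=\mathrm{RP}$.
In particular, the competitive ratio as a function of $r$ is $\Theta(r^2)$.

The algorithm resembles the method of Azar and Panigrahi for online linear
programs with both packing and covering constraints, in which a variable grows at
a rate inverse to a price that rises exponentially once the variable is
saturated. We handle an optimum that changes over time and obtain a
fractional algorithm that loses only a constant factor. The rest of the loss comes
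from rounding. The lower bounds show that this loss is essentially unavoidable, by
revealing a small hitting set so slowly that no algorithm can make use of it.
\end{abstract}

\section{Introduction}

Search engines and online shops present their catalogues as ranked lists, which
users read from the top. A user is typically content with any one of several
items, or with a few of them, and the items in demand drift over time. Whoever
maintains the list has two competing goals:
\begin{itemize}
\item Every user should be satisfied by a short prefix of the list.
\item The list should undergo little reordering.
\end{itemize}
The first goal alone is the {\em min-sum set cover} problem~\cite{FLT}. If every
user wants one specific item, the two goals together form the {\em list update}
problem of Sleator and Tarjan~\cite{ST}. Fotakis {\em et al.}~\cite{FKKSV}
introduced the common generalization that we study.

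Formally, a set $U$ of $n\ge 2$ items is kept in a list with initial order
$\pi_0$. A {\em request} is a monotone, submodular, integer-valued function $f$ on
subsets of $U$, with $f(\emptyset)=0$ and $1\le f(U)\le K$. At most $r$ items $v$
have $f(\{v\})>0$. A set $A$ {\em covers} the request if $f(A)=f(U)$. Requests
arrive one at a time. For each of them the algorithm pays an {\em access cost},
which is the length of the shortest covering prefix of its current list. It may
then reorder the list, paying one for every swap of adjacent items. We write
$\opt$ for the minimum total cost of an offline algorithm that starts from $\pi_0$
and obeys the same rules. An algorithm is $c$-competitive if its expected cost on
every fixed request sequence is at most $c\cdot\opt$ plus a term that depends only
on $n$. We call this the {\em online ranking problem}. The requests
$f(A)=\min\{|A\cap R|,1\}$ give {\em online min-sum set cover}. The requests
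$f(A)=\min\{|A\cap R|,\kappa\}$, where $\kappa$ may vary from request to request,
give {\em online generalized min-sum set cover}. In both cases $K\le n$.

For online min-sum set cover, the best competitive ratio that we are aware of is
$O(r^2)$~\cite{BM,BBT}, apart from the trivial bound of $n$. The known lower
bounds are $\Omega(r)$ for deterministic algorithms~\cite{FKKSV} and a constant
for randomized ones. Basiak, Bienkowski and Tatarczuk~\cite{BBT} left open both
the gap for randomized algorithms and the generalized problem.

\paragraph{Our Contributions.}
Our main result is, to our knowledge, the first polylogarithmic competitive ratio
for these problems.
\begin{theorem}
\label{thm:main}
There is a randomized algorithm for online ranking whose expected cost is at most
$O(\min\{r,\log(nK)\}^2)\cdot\opt+n^2$. It uses $n^{O(1)}$ operations and
evaluations of $f$ per request.\footnote{We charge unit cost for an operation on
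real numbers and for sampling one. The analysis has constant slack, so working
with $O(\log(nK))$ bits affects only the constants.} In particular, it is
$O(\log^2 n)$-competitive for online min-sum set cover and for its generalized
version.
\end{theorem}
\noindent
We also show that neither term in the minimum can be substantially improved.
\begin{theorem}
\label{thm:lowerbound}
The following bounds hold for online min-sum set cover.
\begin{enumerate}
\item[(i)] If $n\ge 2^{6r^2}$, every randomized online algorithm has competitive
ratio $\Omega(r^2)$.
\item[(ii)] For some $r=O(\log^6 n)$, every randomized online algorithm has
competitive ratio $\Omega((\log n/\log\log n)^2)$.
\item[(iii)] Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time
algorithm has ratio $o(\log^2 n)$ with a polynomial additive term, even if it is
given all requests in advance.
\end{enumerate}
\end{theorem}
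\noindent
Hence the competitive ratio as a function of $r$ is $\Theta(r^2)$. By the
deterministic algorithm of~\cite{BBT}, this settles the deterministic ratio as
well. As a function of $n$, Theorem~\ref{thm:main} is optimal among
polynomial-time algorithms if $\mathrm{NP}\ne\mathrm{RP}$, and it is within a
factor $O((\log\log n)^2)$ of optimal among all algorithms. We do not remove this
last factor, and we do not determine the ratio for every joint choice of $r$ and
$n$.

\paragraph{Our Techniques.}
Our algorithm resembles that of Azar and Panigrahi~\cite{AP} for load balancing
with startup costs. Their linear program (LP) has covering constraints for jobs
and packing constraints for machines, and they reconcile the two by giving each
machine one {\em virtual cost}. This cost is fixed while the machine is being
opened, and it becomes exponential in the load once the machine is fully open.
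Variables grow in small steps, at rates inverse to their virtual costs. The
analysis bounds the effect of one step on a potential, and then counts the steps
in categories defined by the optimal solution. Finally, the fractional solution is
rounded with random thresholds that are drawn in advance.

\begin{figure}[!htb]
\centering
\small
\begin{align}
\sum_{v\in U}x_{v,j} &\le 16\cdot 2^j && \forall j \label{eqn:packing}\\
\tfrac14\,x_{v,j+1}\le x_{v,j} &\le x_{v,j+1} && \forall v\in U,~j<J \label{eqn:nesting}\\
\sum_{v\in U}f_A(v)\,x_{v,j} &\ge \tfrac12 D(A) && \forall A\subseteq U \label{eqn:covering}
\end{align}
\caption{\small The fractional ranking LP, with $J=\lceil\log_2 n\rceil$ and
$x_{v,J}=1$. For the current request $f$, we write $f_A(v)=f(A\cup\{v\})-f(A)$ and
$D(A)=f(U)-f(A)$. Eqn.~\ref{eqn:covering} may be waived at level $j$ for a price
of $2^j$.}
\label{fig:lp}
\end{figure}

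Ranking leads to the mixed LP in Fig.~\ref{fig:lp}. The variable $x_{v,j}$ is the
extent to which item $v$ lies in a prefix of length about $2^j$, and changing it
costs $2^j$ per unit. An item is analogous to a machine. Its virtual cost is
constant while it is being admitted to one level, and doubles whenever that level
is saturated. Unlike in~\cite{AP}, the optimal solution keeps changing, so our
variables must also decrease. General algorithms for changing mixed LPs lose a
logarithmic factor~\cite{BBLS}. We avoid this loss through the left inequality in
Eqn.~\ref{eqn:nesting}: every item retains a constant share of its value at the
next level, so a move by the optimum raises our potential by only a constant times
its cost.

Rounding inflates the variables by a factor $\Lambda=O(\min\{r,\log(nK)\})$. Then
$\Lambda$ times as many items move, and each of them passes $\Lambda$ times as
many other items. This accounts for the square in Theorem~\ref{thm:main}.

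The lower bounds rest on different ideas. We first show that the same squaring
applies to any family of hitting set instances that stays hard while it is
revealed online. We then build two such families, one from a random labeling of a
binary tree and one from a locally decodable code.

\paragraph{Previous Work.}
Without reordering, min-sum set cover has a tight $4$-approximation~\cite{FLT}.
The generalized problem was introduced in~\cite{AGY} and has a constant
approximation~\cite{BGK}. Submodular requests were introduced in~\cite{AG}. In the
online setting, Fotakis {\em et al.}~\cite{FKKSV} showed that the deterministic
ratio against the best {\em fixed} list is $\Theta(r)$, and obtained
$O(r^{3/2}\sqrt n)$ against $\opt$. Bienkowski and Mucha~\cite{BM} gave a
randomized $O(r^2)$-competitive algorithm, and Basiak {\em et al.}~\cite{BBT} gave
a deterministic one. Our levels and debts are related to the chunks and budgets in
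these two papers. For the offline problem with reordering, Fotakis
{\em et al.}~\cite{FKNPS} gave $O(\log^2 n)$- and $O(r^2)$-approximations by LP
rounding, and showed that the problem is as hard as set cover.
Theorem~\ref{thm:lowerbound}(iii) shows that their first bound is tight.

Online multiplicative updates with threshold rounding go back to online set
cover~\cite{AAABN} and paging~\cite{BBN}, and online mixed LPs are treated in
general in~\cite{ABFP,BBLS}. Working with ratios between consecutive levels is
also a feature of the algorithm of Coester and Lee~\cite{CL} for metrical task
systems. Eqn.~\ref{eqn:covering} is a relaxed form of Wolsey's
inequality~\cite{Wolsey}. Our search for violated inequalities by sampling is
modeled on Gupta and Levin~\cite{GL}, and we analyze it with the random clocks
of~\cite{CCPV}. The requests in our tree construction resemble the partition
systems of Feige~\cite{Feige}, and the code that we use is a matching vector
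code~\cite{Efremenko,DGY}.

\section{The Fractional Algorithm}
\label{sec:fractional}

For every item $v$ and level $j\in\{0,\dots,J-1\}$, we maintain a {\em debt}
$d_{v,j}\in[0,2^{j+1}]$. The debts determine the fractional solution by
\[
\log_2 x_{v,j}=-\sum_{i=j}^{J-1}\frac{d_{v,i}}{2^i},
\]
so Eqn.~\ref{eqn:nesting} always holds. We write $X_j=\sum_v x_{v,j}$. Note that
$X_J=n\le 2^J$. Changes in $x$ are measured in the norm
\[
\|x\|=\sum_{j<J}2^j\sum_{v}|x_{v,j}|.
\]
If $x_{v,j}<1$, the {\em virtual cost} of $v$ at level $j$ is $2^b$, where $b$ is
the smallest level $b\ge j$ with $d_{v,b}>0$. Paying off $d_{v,b}$ at unit speed
raises $\log_2 x_{v,j}$ at a rate inverse to the virtual cost.

Let $H_j=\{v:x_{v,j}\ge 1/4\}$. A set $A$ is {\em violated at level $j$} if
$A\supseteq H_j$ and Eqn.~\ref{eqn:covering} fails for $A$. This implies $D(A)>0$.
The algorithm uses a {\em test} which, given a level, either returns a violated
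set or {\em passes}. The test is specified in Section~\ref{sec:rounding}.
Everything in this section holds for an arbitrary test.

\subsection{The Algorithm}

\paragraph{Pre-processing.}
We set $d_{v,j}=0$ if $v$ is among the first $2^{j+1}$ items of $\pi_0$, and
$d_{v,j}=2^{j+1}$ otherwise.

\paragraph{Online Algorithm.}
When a request arrives, we go through the levels $j=0,1,\dots,J-1$ in this order
and run the test up to $2^j$ times at level $j$. As soon as a test passes, we
stop, and $j$ is the {\em final level} of the request. If no test passes, the
final level is $J$. Each time the test returns a violated set $A$, we perform one
{\em step} at level $j$, in two phases.
\begin{itemize}
\item {\bf Covering phase.} Every item $v$ receives the amount
$a_v=f_A(v)/D(A)\in[0,1]$. It uses this amount to pay off its debts
$d_{v,j},d_{v,j+1},\dots$, in this order.
\item {\bf Packing phase.} For $i=J-1,\dots,0$, while $X_i>16\cdot 2^i$, we raise
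at unit speed all debts $d_{v,i}$ that are below their maximum $2^{i+1}$.
\end{itemize}
The amount $a_v$ is always spent in full. Indeed, $a_v>0$ implies $v\notin A$.
Hence $x_{v,j}<1/4$, and the debts of $v$ at levels $j$ and above add up to more
than $2$. The stopping point of the packing phase at each level can be computed
after sorting the debts.

\subsection{Analysis}

We will prove the following guarantee.
\begin{lemma}
\label{lma:fractional-main}
Eqn.~\ref{eqn:packing} holds initially and after every step. Each step changes $x$
by at most $3$ in norm. The total number of steps is at most $4\cdot\opt$.
\end{lemma}
\noindent
Fix an optimal offline solution. Let $M^*$ be its number of swaps and $A^*$ its
total access cost. For each level $j<J$ we track a set $C_j$, which initially
consists of the first $2^{j+1}$ items of $\pi_0$. An item enters $C_j$ when its
position in the optimal list becomes at most $2^j$, and it leaves when its
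position exceeds $2^{j+1}$. Thus $C_j$ contains the first $2^j$ items of the
optimal list and is contained in the first $2^{j+1}$. In particular,
$|C_j|\le 2^{j+1}$ and $C_j\subseteq C_{j+1}$. Our potential is
\[
\phi=\sum_{j<J}\;\sum_{v\in C_j}d_{v,j}\;\ge\;0 .
\]
We examine in turn the pre-processing, the swaps of the optimum, and a single
step. Then we count the steps.

\medskip
\noindent
{\bf Pre-processing.}
\begin{lemma}
\label{lma:initial}
Initially, $\phi=0$ and Eqn.~\ref{eqn:packing} holds.
\end{lemma}
\begin{proof}
The items of $C_j$ have no debt at level $j$, and all other items have
$x_{v,j}=x_{v,j+1}/4$. So $\phi=0$, and downward induction gives
$X_j\le 2^{j+1}+X_{j+1}/4\le 10\cdot 2^j$.
\end{proof}

\noindent
{\bf Swaps of the Optimum.}
\begin{lemma}
\label{lma:swaps}
The swaps of the optimum increase $\phi$ by at most $2M^*$ in total.
\end{lemma}
\begin{proof}
An entry into $C_j$ increases $\phi$ by at most $2^{j+1}$, and a departure does
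not increase it. Since the entering item last left $C_j$ (or since the start), it
has moved from position $p+1$ to position $p$ for each of the $2^j$ values
$2^j\le p<2^{j+1}$. Charge $2$ to one such swap for each $p$. A swap moves exactly
one item forward, and the ranges of $p$ for different levels are disjoint, so no
swap is charged twice.
\end{proof}

\noindent
{\bf Single Step.}
\begin{lemma}
\label{lma:covering}
The covering phase of a step at level $j$ changes $x$ by at most $1$ in norm and
does not increase $\phi$. If $C_j$ covers the request, it decreases $\phi$ by at
least $1$.
\end{lemma}
\begin{proof}
Suppose that item $v$ has paid an amount $\beta\le a_v$ so far and currently has
virtual cost $2^b$. Only the variables $x_{v,i}$ with $i\le b$ are growing, each at
rate $x_{v,i}\ln 2/2^b$. The levels $j,\dots,b-1$ carry no debt, so
$x_{v,i}\le x_{v,b}=x_{v,j}$ for all $i\le b$. Hence $v$ contributes to the change
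in norm at rate at most
\[
\sum_{i\le b}2^{i-b}\,x_{v,j}\ln 2\;\le\;2x_{v,j}\ln 2 .
\]
Moreover, $x_{v,j}\le 2^{\beta}\bar x_{v}$, where $\bar x_v$ is the value of
$x_{v,j}$ before the step. Integrating, the contribution of $v$ is at most
$2(2^{a_v}-1)\bar x_v\le 2a_v\bar x_v$. These contributions add up to less than
$1$, because $A$ is violated.

Debts only decrease in this phase. An item of $C_j$ belongs to $C_i$ for all
$i\ge j$, so its entire payment is subtracted from $\phi$. If $C_j$ covers the
request, submodularity gives $\sum_{v\in C_j}f_A(v)\ge D(A)$, that is,
$\sum_{v\in C_j}a_v\ge 1$.
\end{proof}

\begin{lemma}
\label{lma:packing}
If Eqn.~\ref{eqn:packing} holds before a step, the packing phase restores it. This
phase changes $x$ by at most $2$ in norm and increases $\phi$ by at most $1/2$.
\end{lemma}
\begin{proof}
Raising debts at level $i$ does not affect higher levels. So
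$X_{i+1}\le 32\cdot 2^i$ when level $i$ is processed. Items with maximum debt at
level $i$ contribute at most $X_{i+1}/4\le 8\cdot 2^i$ to $X_i$. As long as
$X_i>16\cdot2^i$, the other items therefore contribute at least $8\cdot 2^i$, and
$X_i$ falls at rate at least $8\ln 2>4$. Meanwhile $\phi$ grows at rate at most
$|C_i|\le 2^{i+1}$. Hence the process at level $i$ terminates, and if it lowers
$X_i$ by $\Delta_i$, it increases $\phi$ by at most $2^i\Delta_i/2$.

Now $\Delta_i$ is at most the increase of $X_i$ in the covering phase. By
Lemma~\ref{lma:covering}, $\sum_i2^i\Delta_i\le 1$, which gives the bound on
$\phi$. While level $i$ is processed, each variable $x_{v,i'}$ with $i'\le i$
shrinks by the same factor as $x_{v,i}$, and hence by no larger an amount. The
change in norm is thus at most $\sum_i 2^{i+1}\Delta_i\le 2$.
\end{proof}

\noindent
{\bf Number of Steps.}
We divide the steps into two categories. A step at level $j$ is in
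\begin{enumerate}
\item the first category, if the optimum pays access cost at most $2^j$ for the
current request;
\item the second category, otherwise.
\end{enumerate}
Let $N_1$ and $N_2$ be the numbers of steps in the two categories.
\begin{lemma}
\label{lma:count}
$N_2\le 2A^*$ and $N_1\le N_2+4M^*$.
\end{lemma}
\begin{proof}
If the optimum pays access cost $p$ for a request, this request causes at most
$\sum_{j:2^j<p}2^j\le 2p$ steps of the second category. This proves the first
bound. In a step of the first category, $C_j$ covers the request. By
Lemmas~\ref{lma:covering} and~\ref{lma:packing}, such a step decreases $\phi$ by
at least $1/2$, and any other step increases $\phi$ by at most $1/2$. With
Lemmas~\ref{lma:initial} and~\ref{lma:swaps}, we get
$0\le\phi\le 2M^*-N_1/2+N_2/2$ at the end.
\end{proof}
\noindent
It follows that $N_1+N_2\le 4A^*+4M^*=4\cdot\opt$. Together with
Lemmas~\ref{lma:initial}, \ref{lma:covering} and~\ref{lma:packing}, this proves
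Lemma~\ref{lma:fractional-main}.

\section{The Online Randomized Rounding Procedure}
\label{sec:rounding}

We now specify the test and turn the fractional solution into a list. Let
$\Lambda=\min\{4r,\,8\ln(nK)\}$.

\subsection{The Algorithm}

At the outset, every item $v$ draws an independent threshold $\theta_v>0$. The
distribution of the thresholds and the test depend on $\Lambda$.
\begin{itemize}
\item {\bf Small requests ($\Lambda=4r$).} The thresholds are uniform on
$(0,1/4r)$. The test at level $j$ forms the set $A=\{v:x_{v,j}\ge 1/4r\}$. It
passes if $A$ covers the request, and otherwise returns $A$. In the latter case
$A$ is violated, because at most $r$ items have $f_A(v)>0$, and each of them has
$x_{v,j}<1/4r$ and $f_A(v)\le D(A)$.
\item {\bf Large requests ($\Lambda<4r$).} The thresholds are exponential with
rate $\Lambda$. The test at level $j$ performs $2n^2$ independent trials. A trial
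draws {\em fresh} thresholds $\theta'_v$ and sorts the items by
$\theta'_v/x_{v,j}$. For every prefix $P$ of this order, including the empty one,
it checks whether $H_j\cup P$ is violated. The test returns a violated set if some
trial finds one, and otherwise passes.
\end{itemize}
In both cases the thresholds have density at most $\Lambda$, and the fractional
algorithm never looks at them.

Define the nested sets $S_j=\{v:\theta_v\le x_{v,j}\}$ for $j<J$, and let $S_J=U$.
The {\em level} of an item is the smallest $j$ with $v\in S_j$. After paying for
the $t$-th request, we run the fractional algorithm on it. We then reorder our
list into the order $\pi_t$ that sorts the items by level and breaks ties by
$\pi_0$.

\subsection{Analysis}

Let $n_t$ be the number of steps for request $t$. By the density bound and
Eqn.~\ref{eqn:packing}, every fractional solution that arises satisfies
\begin{equation}
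\label{eqn:size}
\ex_\theta|S_j|\le 16\Lambda\,2^j\qquad\text{for all } j\le J.
\end{equation}
We first bound the cost of reordering. Let $\dist(\pi,\pi')$ be the number of
pairs that $\pi$ and $\pi'$ order differently. This is the number of swaps needed
to turn one list into the other.
\begin{lemma}
\label{lma:move}
For $t\ge 2$, we have $\ex[\dist(\pi_{t-1},\pi_t)]\le 192\Lambda^2\,\ex[n_t]$.
\end{lemma}
\begin{proof}
Condition on the randomness of all tests. Let $x$ and $x'$ be the solutions before
and after request $t$, with sets $S_j$ and $S'_j$. If a pair $\{u,v\}$ is
reversed, one of its items, say $v$, has changed level. Let $j+1$ be the larger of
the two levels of $v$. Then $v$ lies in exactly one of $S_j$ and $S'_j$. Also
$u\in S_{j+1}\cup S'_{j+1}$, since otherwise $v$ would precede $u$ in both lists.
These two events are independent, and the first has probability at most
$\Lambda|x_{v,j}-x'_{v,j}|$. By Eqn.~\ref{eqn:size}, the expected number of
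reversed pairs is at most
\[
\sum_{j<J}\sum_v\Lambda\,|x_{v,j}-x'_{v,j}|\cdot 2\cdot16\Lambda\,2^{j+1}
=64\Lambda^2\|x-x'\| .
\]
Lemma~\ref{lma:fractional-main} gives $\|x-x'\|\le 3n_t$.
\end{proof}
\noindent
Next, we show that a test that passes can be trusted.
\begin{lemma}
\label{lma:test}
Let $j^*$ be the final level of a request. After the fractional update, $S_{j^*}$
covers the request with probability at least $1-3/n$.
\end{lemma}
\begin{proof}
The set $S_J$ always covers the request. For small requests, $S_j$ contains the
set examined by the test, so the claim is immediate. It remains to treat large
requests.

Fix $x$ and $j$, and let $p$ be the probability that one trial finds a violated
set. We claim that $S_j$ fails to cover with probability at most $p+2/n$. Put
$\tau_v=\Lambda\theta_v/x_{v,j}$ and $A(\tau)=H_j\cup\{v:\tau_v\le\tau\}$. Then
$A(\tau)$ is a finite Markov chain in continuous time, in which item $v$ joins at
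rate $x_{v,j}$. The sets that it visits are distributed as the sets checked in one
trial. Define
\[
\gamma(\tau)=\ex\big[D(A(\tau))\cdot
\mathbf 1\{\text{no violated set is visited up to time }\tau\}\big].
\]
In a state $A$ that is not violated, $D$ has drift
$-\sum_v x_{v,j}f_A(v)\le -D(A)/2$. Entering a violated state only removes a
nonnegative contribution to $\gamma$. Therefore $\gamma'\le-\gamma/2$, and
$\gamma(\Lambda)\le Ke^{-\Lambda/2}\le 1/n$. Since $D$ is integer-valued,
$A(\Lambda)$ fails to cover with probability at most $p+1/n$. Finally,
$A(\Lambda)=H_j\cup S_j$, and
$\pr[H_j\not\subseteq S_j]\le ne^{-\Lambda/4}\le 1/n$. This proves the claim.

Now consider one call of the test, conditioned on all earlier calls. It passes
with probability $(1-p)^{2n^2}$, independently of the thresholds $\theta$. So the
probability that it passes and $S_j$ fails to cover is at most
\[
p(1-p)^{2n^2}+\frac2n\,\pr[\text{the call passes}]
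\;\le\;\frac1{2n^2}+\frac2n\,\pr[\text{the call passes}].
\]
There are fewer than $2n$ calls per request, and at most one of them passes.
Summing over the calls gives $3/n$.
\end{proof}

\begin{lemma}
\label{lma:access}
The expected access cost of request $t$ in the list $\pi_t$ is at most
$16\Lambda(\ex[n_t]+1)+3$.
\end{lemma}
\begin{proof}
The set $S_{j^*}$ is a prefix of $\pi_t$. So the access cost is at most
$|S_{j^*}|$ if this set covers the request, and at most $n$ otherwise. The
algorithm performs $2^j$ steps at every level $j<j^*$, so $2^{j^*}\le n_t+1$. Now
apply Eqn.~\ref{eqn:size} and Lemma~\ref{lma:test}.
\end{proof}
\noindent
Request $t$ is actually served in the list $\pi_{t-1}$. A swap alters only one
prefix, so it changes the access cost by at most one. Our total payment for
request $t$ is therefore at most its access cost in $\pi_t$ plus
$2\,\dist(\pi_{t-1},\pi_t)$. For $t=1$, the latter term is at most $n^2$. There
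are at most $\opt$ requests, and $\sum_t n_t\le 4\cdot\opt$ by
Lemma~\ref{lma:fractional-main}. Lemmas~\ref{lma:move} and~\ref{lma:access} now
bound the expected cost by $O(\Lambda^2)\cdot\opt+n^2$, which proves
Theorem~\ref{thm:main}.

\section{The Lower Bounds}
\label{sec:lower}

In this section, a request is a set of items, and it is covered by any one of
them.

\subsection{The Construction}

A {\em gadget} with parameters $(w,k,s,G)$, where $sk\ge w$, is a random sequence
of {\em rounds}. Each round is a list of requests on a fixed set of $w$ items. The
rounds are grouped into $s$ consecutive {\em turns} of at most $G$ requests each.
In every outcome, some $k$ items, which we call {\em real}, must together meet all
requests.

A {\em follower} of a turn is a chain of item sets
$Y_0\subseteq Y_1\subseteq\cdots$ in which $Y_i$ meets every request of the $i$-th
round of the turn. The set $Y_i$ may depend only on the rounds up to that one
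(including those of earlier turns) and on randomness independent of the gadget. In
particular, $Y_0$ is chosen before the turn begins. The gadget is {\em $h$-hard}
if, for every turn, the last set of every follower has expected size at least $h$.

Given a gadget and $n\ge Gw$, we reserve $G$ disjoint sets of $w$ items. An
{\em epoch} draws an independent copy of the gadget on each of these sets, and
consists of $s$ {\em seasons}. The $i$-th season issues the $i$-th turn of each of
the $G$ copies, one copy after another. The request sequence consists of $E$
independent epochs.

\subsection{Analysis}

\begin{lemma}
\label{lma:square}
On this sequence, $\opt\le 3EsG^2k^2+O(n^2)$. If the gadget is $h$-hard, every
randomized online algorithm has expected cost at least $EsG^2h^2/8$, and hence
competitive ratio at least $h^2/(24k^2)$.
\end{lemma}
\begin{proof}
An offline algorithm first brings the $Gw$ reserved items to the front, for a
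one-time cost of $O(n^2)$. Before each epoch, it brings the $Gk$ real items to the
front, which costs at most $Gk\cdot Gw\le sG^2k^2$. Before each turn of a copy, it
brings the $k$ real items of that copy to the front, which costs at most $Gk^2$.
The accesses of this turn then cost at most $Gk$. So an epoch costs at most
$3sG^2k^2$.

Now consider an online algorithm during one season, and let
$z=\lfloor Gh/4\rfloor$. For each copy we define a follower of its current turn.
It starts with the items of the copy that occupy the first $2z$ positions when the
season begins. Whenever a request of the copy is served, we add the items of the
copy that are in the first $z$ positions. If none of these meets the request, we
call the request a {\em miss} and also add its first item. This is a valid
follower, because the other copies and the coins of the algorithm are independent
of the given copy.

The $G$ followers start with at most $2z\le Gh/2$ items in total, and end with at
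least $Gh$ in expectation. Each added item either is due to a miss, or has moved
forward by more than $z$ positions during the season. A miss has access cost more
than $z$, and a swap moves only one item forward. So each added item accounts for
a separate cost of at least $z+1\ge Gh/4$, and the season costs at least
$G^2h^2/8$ in expectation. The bound on the ratio follows by letting $E$ grow.
\end{proof}

\noindent
{\bf The Tree Gadget.}
\begin{lemma}
\label{lma:tree}
For every $r$, there is an $(rk/64)$-hard gadget with requests of size $r$ and
$Gw\le 2^{6r^2}$.
\end{lemma}
\begin{proof}
Take a complete binary tree of height $r^2$, with $k=2^{r^2}$ leaves. The items
are the pairs $(v,c)$ of a leaf $v$ and a label $c\in\mathbb Z_r$, so $w=rk$. Each
leaf draws an independent uniform label $y_v$, and the items $(v,y_v)$ are real.
For a node $u$ with leftmost leaf $v_0$, define the {\em lines}
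\[
Q_{u,c}=\{(v,\;y_v-y_{v_0}+c): v\text{ is a leaf below }u\},
\qquad c\in\mathbb Z_r .
\]
They partition the items below $u$, and one of them consists of real items. So
every {\em transversal}, that is, every set with one item from each line, contains
a real item.

If $u$ has height $\ell$, its items form an array with one row per leaf and one
column per line. Consider a set of cells that contains at most half of every
column. A uniformly random transversal avoids it with probability at least
$2^{-r}$. Hence $r2^{\ell+r}$ independent transversals all meet it with
probability at most $e^{-r2^\ell}$. There are at most $2^{r2^\ell}$ such sets. So
we can fix, once and for all, a family of $r2^{\ell+r}$ transversals of the array
such that each of these sets is avoided by some member.

Round $\ell$, for $\ell=1,\dots,r^2$, requests this family at every node of height
$\ell$. A turn consists of $r$ rounds. Thus $s=r$ and $G=r^2k2^r$, and
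$Gw=r^32^{r+2r^2}\le 2^{6r^2}$.

For a set $Y$ of items, let $\mu_{u,c}$ be the fraction of $Q_{u,c}$ that lies in
$Y$, and let $\bar\mu_u$ be its average over $c$. Define
\[
V_\ell(Y)=2^\ell\sum_{u\text{ of height }\ell}\;\sum_c(\mu_{u,c}-\bar\mu_u)^2 .
\]
We use three properties of this quantity.
\begin{itemize}
\item We have $V_\ell(Y)\le|Y|$, and adding an item to $Y$ increases $V_\ell(Y)$
by at most $2$. Both facts follow by writing the inner sum as
$\sum_c\mu_{u,c}^2-r\bar\mu_u^2$.
\item Suppose that $Y$ meets all requests of round $\ell$. Then every node $u$ of
height $\ell$ has a line with $\mu_{u,c}>1/2$. By convexity,
$V_\ell(Y)\ge k\,(\frac12-\frac{|Y|}{rk})_+^2$.
\item If $Y$ is chosen before round $\ell+1$, then
$\ex[V_{\ell+1}(Y)]=\ex[V_\ell(Y)]/2$. To see this, let $u$ have height $\ell+1$,
with left child $u'$ and right child $u''$. Then
$Q_{u,c}=Q_{u',c}\cup Q_{u'',c+\sigma}$, where $\sigma$ is the difference between
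the labels of the leftmost leaves of $u''$ and $u'$. The shift $\sigma$ is uniform
and independent of all label differences within subtrees of height $\ell$. These
differences determine the first $\ell$ rounds and all lines of height $\ell$. The
centered vector of $u$ is the average of the centered vector of $u'$ and the
shifted centered vector of $u''$. The inner product of these two vectors has mean
zero, and the identity follows.
\end{itemize}
Fix a follower of a turn that consists of the rounds $\ell+1,\dots,\ell+r$. Put
$m_i=\ex|Y_i|$ and $e_i=\ex[V_{\ell+i}(Y_i)]$. The first and third properties give
$e_0\le m_0$ and $e_i\le e_{i-1}/2+2(m_i-m_{i-1})$. Summing over $i$,
\[
\sum_{i=1}^r e_i\;\le\;e_0+4(m_r-m_0)\;\le\;4m_r .
\]
If $m_r\le rk/4$, the second property and Jensen's inequality give $e_i\ge k/16$
for all $i\ge1$. In either case, $m_r\ge rk/64$.
\end{proof}
\noindent
Lemmas~\ref{lma:square} and~\ref{lma:tree} prove
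Theorem~\ref{thm:lowerbound}(i).

\medskip
\noindent
{\bf The Code Gadget.}
The size of the tree gadget is exponential in its number of rounds. A locally
decodable code provides many more rounds for the same size. We use the following
theorem of Grolmusz~\cite{Grolmusz}: for all large $g$, there are
$\exp(\Omega(\log^2 g/\log\log g))$ vectors $u_1,u_2,\ldots\in\mathbb Z_6^g$ with
$\langle u_i,u_i\rangle=0$ for all $i$ and $\langle u_i,u_{i'}\rangle\ne0$ for all
$i\ne i'$.
\begin{lemma}
\label{lma:code}
For all large $g$, there is a $(gk/18)$-hard gadget with requests of size $O(g^6)$
and $Gw\le 2^{O(g\log g)}$.
\end{lemma}
\begin{proof}
Let $q$ be the smallest power of $7$ with $q\ge 2g^6$, and let $\Sigma$ be a vector
space of size $q$ over $\mathbb F_7$. For large $g$, Grolmusz's theorem provides
$gq$ vectors $u_i$. The items are the pairs $(v,c)\in\mathbb Z_6^g\times\Sigma$,
so $k=6^g$ and $w=qk$. Draw $\sigma_1,\dots,\sigma_{gq}\in\Sigma$ uniformly and
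independently. The real items are the pairs $(v,y_v)$ with
\[
y_v=\sum_i 3^{\langle v,u_i\rangle}\sigma_i .
\]
This is well defined because $3$ has order $6$ in $\mathbb F_7$. The sum
$\sum_{\lambda\in\mathbb Z_6}3^{\lambda a}$ equals $6$ for $a=0$ and vanishes for
every other $a\in\mathbb Z_6$. Therefore
\begin{equation}
\label{eqn:decode}
\sum_{\lambda\in\mathbb Z_6}y_{v+\lambda u_i}
=6\cdot3^{\langle v,u_i\rangle}\sigma_i .
\end{equation}
For each $i$, the cosets of the subgroup generated by $u_i$ partition
$\mathbb Z_6^g$ into at least $k/6$ {\em blocks} of size at most $6$. Fix a
representative $v$ in each block. Solving Eqn.~\ref{eqn:decode} for $\sigma_i$
then {\em decodes} any labeling of the block to an element of $\Sigma$. The real
labeling decodes to $\sigma_i$.

Round $i$ considers every block $B$ for the index $i$, and every choice of lists
$L_v\subseteq\Sigma$ for $v\in B$, each of size at most $g$. If no labeling from
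these lists decodes to $\sigma_i$, the round contains the request
\[
\{(v,c):v\in B,\;c\notin L_v\}.
\]
This request contains a real item and has size at most $6q$. The round depends
only on $\sigma_i$. A turn consists of $g$ rounds. Thus $s=q$, we may take
$G=gk(q+1)^{6g}$, and $Gw\le2^{O(g\log g)}$.

Let $Y$ be the set of a follower just before round $i$. It is independent of
$\sigma_i$. Call a block {\em light} if $Y$ contains at most $g$ labels for each
of its members. At least $k/6-|Y|/g$ blocks are light. In a light block, the
labels in $Y$ decode to at most $g^6\le q/2$ values. So with probability at least
$1/2$, none of these values is $\sigma_i$. In that event, the round contains a
request in this block that avoids $Y$, and the follower must add an item of the
block. Let $m$ be the expected final size of the follower. Each of the $g$ rounds
adds at least $\frac12(k/6-m/g)$ items in expectation. Hence $m\ge gk/12-m/2$,
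that is, $m\ge gk/18$.
\end{proof}
\noindent
For a given $n$, we can take $g=\Theta(\log n/\log\log n)$.
Lemmas~\ref{lma:square} and~\ref{lma:code} then prove
Theorem~\ref{thm:lowerbound}(ii).

\medskip
\noindent
{\bf Polynomial-Time Algorithms.}
We use the hardness of set cover~\cite{RS,DS} in the following form. There is a
constant $c>0$ such that, given $G$ subsets of a set of $w$ items and an integer
$k$, it is NP-hard to decide whether some $k$ items meet all the subsets or at
least $h=ck\ln(Gw)$ items are needed.

Given such an instance, apply the construction with $n=Gw$ and $s=w$, where every
turn simply lists the $G$ subsets. In the first case, the upper bound on $\opt$ in
Lemma~\ref{lma:square} applies. In the second case, every follower ends with at
least $h$ items, whatever information it uses. The proof of
Lemma~\ref{lma:square} then shows that {\em every} way of serving the requests
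costs at least $EsG^2h^2/8$.

Suppose that a randomized polynomial-time algorithm has ratio $o(\log^2 n)$ and a
polynomial additive term. Choose $E$ polynomial in $n$ and large enough to absorb
the additive terms. In the first case, for large $n$, the expected cost of the
algorithm is at most $EsG^2h^2/16$. So with probability at least $1/2$ its cost is
below $EsG^2h^2/8$, which never happens in the second case. This gives
$\mathrm{NP}=\mathrm{RP}$ and completes the proof of
Theorem~\ref{thm:lowerbound}.

\begin{thebibliography}{99}
\small

\bibitem{AAABN} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem. {\em SIAM J. Comput.}, 2009.

\bibitem{ABFP} Y.~Azar, U.~Bhaskar, L.~Fleischer, and D.~Panigrahi.
Online mixed packing and covering. In {\em SODA}, 2013.

\bibitem{AG} Y.~Azar and I.~Gamzu.
Ranking with submodular valuations. In {\em SODA}, 2011.

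\bibitem{AGY} Y.~Azar, I.~Gamzu, and X.~Yin.
Multiple intents re-ranking. In {\em STOC}, 2009.

\bibitem{AP} Y.~Azar and D.~Panigrahi.
Online load balancing on unrelated machines with startup costs. arXiv preprint,
2012.

\bibitem{BBN} N.~Bansal, N.~Buchbinder, and J.~Naor.
A primal-dual randomized algorithm for weighted paging. {\em J. ACM}, 2012.

\bibitem{BGK} N.~Bansal, A.~Gupta, and R.~Krishnaswamy.
A constant factor approximation algorithm for generalized min-sum set cover.
In {\em SODA}, 2010.

\bibitem{BBT} M.~Basiak, M.~Bienkowski, and A.~Tatarczuk.
An improved deterministic algorithm for the online min-sum set cover problem.
In {\em WAOA}, 2023.

\bibitem{BBLS} S.~Bhattacharya, N.~Buchbinder, R.~Levin, and T.~Saranurak.
Chasing positive bodies. In {\em FOCS}, 2023.

\bibitem{BM} M.~Bienkowski and M.~Mucha.
An improved algorithm for online min-sum set cover. In {\em AAAI}, 2023.

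\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a submodular set function subject to a matroid constraint.
In {\em IPCO}, 2007.

\bibitem{CL} C.~Coester and J.~R. Lee.
Pure entropic regularization for metrical task systems. In {\em COLT}, 2019.

\bibitem{DS} I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition. In {\em STOC}, 2014.

\bibitem{DGY} Z.~Dvir, P.~Gopalan, and S.~Yekhanin.
Matching vector codes. {\em SIAM J. Comput.}, 2011.

\bibitem{Efremenko} K.~Efremenko.
3-query locally decodable codes of subexponential length.
{\em SIAM J. Comput.}, 2012.

\bibitem{Feige} U.~Feige.
A threshold of $\ln n$ for approximating set cover. {\em J. ACM}, 1998.

\bibitem{FLT} U.~Feige, L.~Lov\'asz, and P.~Tetali.
Approximating min sum set cover. {\em Algorithmica}, 2004.

\bibitem{FKKSV} D.~Fotakis, L.~Kavouras, G.~Koumoutsos, S.~Skoulakis, and
M.~Vardas. The online min-sum set cover problem. In {\em ICALP}, 2020.

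\bibitem{FKNPS} D.~Fotakis, P.~Kostopanagiotis, V.~Nakos, G.~Piliouras, and
S.~Skoulakis. On the approximability of multistage min-sum set cover.
In {\em ICALP}, 2021.

\bibitem{Grolmusz} V.~Grolmusz.
Superpolynomial size set-systems with restricted intersections mod 6 and explicit
Ramsey graphs. {\em Combinatorica}, 2000.

\bibitem{GL} A.~Gupta and R.~Levin.
The online submodular cover problem. In {\em SODA}, 2020.

\bibitem{RS} R.~Raz and S.~Safra.
A sub-constant error-probability low-degree test, and a sub-constant
error-probability PCP characterization of NP. In {\em STOC}, 1997.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules. {\em Commun. ACM}, 1985.

\bibitem{Wolsey} L.~A. Wolsey.
An analysis of the greedy algorithm for the submodular set covering problem.
{\em Combinatorica}, 1982.

\end{thebibliography}

\end{document}
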